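\documentclass[11pt,reqno]{amsart}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mp}{\mathcal{M}_p}
\newcommand{\MD}{M_{\mathrm{D}}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\head}[1]{\underline{\textbf{#1}}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title{$L^p$-boundedness of modified wave operators in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P=-\Delta+V$ on $\R^d$, where $V$ is a symbol of order $-\mu<0$. For $d=1$, Hoshiya and Taira proved that, away from zero energy, the modified wave operators are bounded either on every $L^p$ or only on $L^2$, according to whether a primitive of $V$ is bounded. We treat every $d\ge2$. The wave operators are bounded on $L^p$ if an explicit family of Fourier multipliers, built from the integrals of $V$ along half-lines, is uniformly bounded on $L^p$. This condition is also necessary if $\mu\ge1$ or $p\in\{1,\infty\}$, and it is always necessary up to a factor $\log\log|x|$. In particular, all $p\in[1,\infty]$ are allowed when $\mu>1$, and only $p=2$ is allowed for Coulomb-like potentials. The one-dimensional dichotomy fails: every interval that is invariant under $p\mapsto p'$ is the exact range for some potential with $\mu=1$.
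\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $P_0=-\Delta$ and $P=P_0+V$ on $L^2(\R^d)$, where $V\in C^\infty(\R^d;\R)$ and
\begin{equation}\label{V}
|\pa^\alpha V(x)|\lesssim\jap{x}^{-\mu-|\alpha|}\qquad\text{for all }\alpha
\end{equation}
with some $\mu>0$. We ask on which $L^p$ spaces the modified wave operators $W_\pm$ are bounded away from zero energy. By the intertwining property, such bounds carry $L^p$--$L^q$ estimates from functions of $P_0$ over to functions of $P$.

The $L^p$ theory of wave operators goes back to Yajima \cite{Ya}. For $d\ge2$, the results we know of require at least inverse-square decay, even away from zero energy. For instance, the high energy bounds of \cite{Ya,FY} assume $|V|\lesssim\jap{x}^{-d-2-\e}$ and some regularity. See \cite{BS} for weaker decay when $d=3$, \cite{MSZ} for the inverse-square potential, and \cite{CMY} for a recent account.

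Much more is known for $d=1$. D'Ancona and Fanelli \cite{DF} proved the high energy bounds for $V\in L^1$. Hoshiya and Taira \cite[Theorem 1.1]{HT} then classified all potentials satisfying \eqref{V}. If $\int_0^xV$ is bounded, the middle and high energy parts of $W_\pm$ are bounded for all $p\in[1,\infty]$. Otherwise they are bounded only for $p=2$. Their proof rests on Jost solutions and is confined to one dimension.

This paper extends their theorem to all dimensions $d\ge2$, where the answer takes a different form.

\subsection{Main results}
The operators $W_\pm$ are defined in Subsection \ref{ss:def}. Write $\hat x=x/|x|$, and for $x\in\R^d$, $\omega\in\Sph$ put
\begin{equation}\label{Theta}
\Theta(x,\omega)=\frac12\int_0^\infty\big(V(x+t\omega)-V(t\omega)\big)dt,\qquad
\MD(x)=\frac12\int_0^{|x|}V(t\hat x)\,dt=-\Theta(x,\hat x).
\end{equation}
The first integral converges for every $\mu>0$. Let $\Cc$ be the set of nonzero $\psi\in C^\infty(\R;\R)$ that are supported in $(0,\infty)$ and constant near $+\infty$. We also write $\psi$ for the function $\xi\mapsto\psi(|\xi|^2)$. Let $\|m\|_{\Mp}$ be the norm of the Fourier multiplier $m(D)$ on $L^p$, and set
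\[
N_p(x)=\big\|\psi\,e^{i\Theta(x,\hat\xi)/|\xi|}\big\|_{\Mp}.
\]
Here $x$ is a frozen parameter.

\begin{thm}[Middle and high energy wave operators]\label{main}
Let $d\ge2$, let $V$ satisfy \eqref{V} for some $\mu>0$, and let $p\in[1,\infty]\setminus\{2\}$ and $\psi\in\Cc$. If $p\in\{1,\infty\}$, assume that $\psi$ has compact support.

\noindent$(i)$ \head{Sufficiency} If $N_p\in L^\infty(\R^d)$, then $W_\pm\psi(P_0)$ are bounded on $L^p(\R^d)$.

\noindent$(ii)$ \head{Necessity for $\mu\ge1$ or $p\in\{1,\infty\}$} In these cases, each of $W_\pm\psi(P_0)$ is bounded on $L^p(\R^d)$ if and only if $N_p\in L^\infty(\R^d)$. For $\mu\ge1$ and $1<p<\infty$, this is equivalent to
\begin{equation}\label{R}
\sup_{r>0}\big\|\psi\,e^{i\MD(r\hat\xi)/|\xi|}\big\|_{\Mp}<\infty.
\end{equation}

\noindent$(iii)$ \head{Necessity in general} Suppose that one of $W_\pm\psi(P_0)$ is bounded on $L^p(\R^d)$. Then the integrals of $V$ over all line segments are uniformly bounded, \eqref{V} holds for every $\mu<1$, and $N_p(x)\lesssim\log\log(|x|+10)$.
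\end{thm}

For $d=1$ one has $\Theta(x,\pm1)=\mp\frac12\int_0^xV$, so $N_p\in L^\infty$ is precisely the condition of \cite{HT}. Since $N_p=N_{p'}$, part $(i)$ also bounds the adjoints. The next theorem includes $p=1,\infty$ at high energy.

\begin{thm}[A linear sufficient condition]\label{lin}
Let $d\ge2$, $p\in[1,\infty]$, and assume \eqref{V}. Suppose that
\begin{equation}\label{L}
\sup_x\|\psi_0\,\Theta(x,\hat\xi)\|_{\Mp}<\infty
\end{equation}
for some compactly supported $\psi_0\in\Cc$. Then $W_\pm\psi(P_0)$ are bounded on $L^p(\R^d)$ for every $\psi\in\Cc$. If $\mu>1$, then \eqref{L} holds for all $p\in[1,\infty]$.
\end{thm}

\begin{thm}[Every range occurs]\label{range}
Let $d\ge2$, and let $\mathcal I\subset[1,\infty]$ be a nonempty interval that is invariant under $p\mapsto p'$. There is a potential satisfying \eqref{V} with $\mu=1$, and with $\MD(x)\to0$ as $|x|\to\infty$, such that for compactly supported $\psi\in\Cc$ the operators $W_\pm\psi(P_0)$ are bounded on $L^p(\R^d)$ if and only if $p\in\mathcal I$.
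\end{thm}

In Theorem \ref{range} the $W_\pm$ are the ordinary wave operators, because $\MD\to0$. For $\mu>1$ the ordinary wave operators differ from $W_\pm$ by a multiplier $e^{i\vartheta(D)}$, with $\vartheta$ smooth and homogeneous of degree $-1$. So Theorem \ref{lin} applies to them too.

\subsection{Examples}

\begin{example}
Let $V=c\jap{x}^{-\mu}$ with $c\ne0$. The range is $[1,\infty]$ if $\mu>1$, and $\{2\}$ if $\mu\le1$. This covers the hydrogen-like operator $-\Delta-\jap{x}^{-1}$ on $\R^3$.
\end{example}

\begin{example}
Let $V$ be radial, with $V(x)=|x|^{-1}\sin\log|x|$ for $|x|\ge1$. For $d=1$ the range is $[1,\infty]$ by \cite{HT}. For $d\ge2$ it is exactly $(1,\infty)$.

Indeed, $\MD$ is radial and bounded, so \eqref{R} holds. For the endpoints, note that $\Theta(x,\omega)+\Theta(x,-\omega)=X(\rho)$ depends only on the distance $\rho$ from $0$ to the line $x+\R\omega$. The beta integral gives
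\[
X(\rho)=\mathrm{const}+\operatorname{Im}\Big(\frac{\sqrt\pi\,\Gamma(-i/2)}{2\Gamma((1-i)/2)}\,\rho^{i}\Big)\qquad(\rho\ge1).
\]
Suppose that $N_1\in L^\infty$. Then the multipliers $\psi^2e^{iX/|\xi|}$ are bounded in $\mathcal M_1$. Take $x=re_1$, restrict to the line $\xi=\lambda e_1+(s/r)e_2$ with $\psi(\lambda^2)\neq0$, and let $r\to\infty$. It follows that $s\mapsto e^{iX(|s|/\lambda)/\lambda}$ is the Fourier transform of a finite measure. Its mean over $[T,\kappa T]$ must then converge as $T\to\infty$, which is false for $\kappa$ close to $1$.
\end{example}

\subsection{Further observations}
\head{What remains open} We do not know whether the factor $\log\log$ in Theorem \ref{main} $(iii)$ can be removed. This concerns only $1<p<\infty$ and potentials that satisfy \eqref{V} for every $\mu<1$ but not for $\mu=1$. For these, Proposition \ref{exact} gives an exact criterion, but it involves an explicit operator with variable coefficients. For $p=1,\infty$ and $\psi$ with noncompact support, we do not prove that \eqref{L} is necessary. The low energy regime is not considered.

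\noindent\head{Applications} For $\mu>1$ and $\psi\in\Cc$, Theorem \ref{lin} gives
\[
\|f(P)\psi(P)\|_{L^p\to L^q}\lesssim\|f(P_0)\psi(P_0)\|_{L^p\to L^q}\qquad(1\le p,q\le\infty).
\]
For example, $\|e^{-itP}\psi(P)\|_{L^1\to L^\infty}\lesssim|t|^{-d/2}$.

\subsection{Idea of the proof}
Put
\[
\Phi_+(x,\xi)=\Theta(x,\hat\xi)/|\xi|,\qquad\Phi_-(x,\xi)=-\Phi_+(x,-\xi),\qquad\Phi=\Phi_+-\Phi_-.
\]
Then $2\xi\cdot\nabla_x\Phi_\pm+V=0$, so $\Phi$ is constant along free trajectories.

Wave packets of the two kinds used in \cite{HT}, dispersing for $p<2$ and refocusing for $p>2$, exclude potentials that violate \eqref{V} for some $\mu<1$. For the remaining potentials, the parametrix of Isozaki and Kitada \cite{IK} shows that $W_+$ is a pseudodifferential operator with symbol $e^{i\Phi_+}$ in the outgoing region. In the incoming region we write $W_+=W_-S^*$, where $S$ is the scattering operator. Yafaev \cite{Yaf} showed that the scattering matrix is a pseudodifferential operator on the sphere with principal symbol $e^{-i\Phi}$; see also \cite[Theorem 3.1]{WY}. We derive a version suited to $L^p(\R^d)$: up to an operator that is bounded on every $L^p$, $S^*$ is the Weyl quantization of $e^{i\Phi}$.

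The main work is to estimate this Weyl operator. Its kernel is spread over whole spheres, so its coefficients cannot be frozen at any one scale. We pass to polar coordinates, divide the angular momenta into blocks $[2^{2^\nu},2^{2^{\nu+1}}]$, and freeze each block separately. The blocks are summed with a Fourier analogue of the Burkholder--Rosenthal inequality \cite{Bu} and a mixed norm estimate of Herz and Rivi\`ere \cite{HR}. Related passages from localized to global multiplier bounds are due to Carbery \cite{Ca} and Seeger \cite{Se}.

\subsection{Notations}
We set $n=d-1$. The Schwartz space is $\Sch$ and the Fourier transform is $\mathcal F$. The left and Weyl quantizations of $a$ are $a(x,D)$ and $a^w$. We write $A\equiv B$ if $A-B$ has a Schwartz kernel. The \emph{Schur norm} of a kernel is $\sup_x\int|K|dx'+\sup_{x'}\int|K|dx$; it dominates every $L^p$ operator norm. We use freely that the $\Mp$ norm is submultiplicative and invariant under complex conjugation and invertible linear changes of $\xi$. Complex conjugation interchanges $W_+$ and $W_-$, so we prove the theorems for $W_+$.

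\section{Modified wave operators and their microlocal representations}

\subsection{Definition of the modified wave operators}\label{ss:def}
Let $\mu_*=\sup\{s\mid V=O(\jap{x}^{-s})\}$. Apply the Landau--Kolmogorov inequalities on dyadic shells to $V$, and along rays to $\MD$, noting that $V=2\pa_r\MD$. This gives
\begin{equation}\label{interp}
\text{\eqref{V} holds for all $\mu<\mu_*$},\qquad
\MD=O(\jap{x}^{s}),\ s\ge0\ \Longrightarrow\ \mu_*\ge1-s.
\end{equation}

We recall the following facts from \cite{IK,DG}, taking $\mu<1$. For $\lambda_0>0$ there are $R_0>0$ and a real function $\varphi(x,\xi)$ such that, locally uniformly in $\xi$,
\[
|\pa_x^\alpha\pa_\xi^\beta\varphi|\lesssim\jap{x}^{1-\mu-|\alpha|},\qquad
2\xi\cdot\nabla_x\varphi+|\nabla_x\varphi|^2+V=0
\]
on $\{|x|\ge R_0,\ |\xi|\ge\lambda_0,\ \hat x\cdot\hat\xi\ge1/2\}$. The operator $J=(e^{i\varphi}a)(x,D)$ is $L^2$-bounded for every amplitude $a$ of order zero supported in this set. Take $a=1$ on $\{|x|\ge2R_0,\ |\xi|\ge2\lambda_0,\ \hat x\cdot\hat\xi\ge3/4\}$. Then the Isozaki--Kitada wave operator $\text{s-}\lim_{t\to\infty}e^{itP}Je^{-itP_0}$ exists and is isometric on frequencies $|\xi|\ge2\lambda_0$. If $\mu_*>1/2$, Dollard's wave operators
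\begin{equation}\label{Dollard}
W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itP}e^{-itP_0-i\int_0^tV(2sD)ds}
\end{equation}
also exist and are complete.

We define $W_\pm$ by \eqref{Dollard} if $\mu_*>1/2$. Otherwise $W_\pm$ are Isozaki--Kitada wave operators, with any phase as above and with $4\lambda_0^2<\inf\supp\psi$.

To compare the two constructions, differentiate the eikonal equation and integrate along the free flow:
\[
\nabla_x(\varphi-\Phi_+)(x,\xi)=\int_0^\infty\big(\nabla_x|\nabla_x\varphi|^2\big)(x+2t\xi,\xi)\,dt.
\]
Let $\mu'<\min(\mu_*,1)$ with $\mu'\neq1/2$. If $\nabla_x\varphi$ has order $-m$, this identity shows that it has order $-\min(\mu',2m)$. By iteration it has order $-\mu'$, and so $\nabla_x(\varphi-\Phi_+)$ has order $-2\mu'$. Hence
\begin{equation}\label{phase}
|\pa_\xi^\beta(\varphi-\Phi_+)|\lesssim1+|x|^{1-2\mu'}.
\end{equation}
If $\mu_*>1/2$, then $\varphi-\Phi_+$ converges as $|x|\to\infty$ to a smooth function $\vartheta(\xi)$. Moreover,
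\begin{equation}\label{onray}
\Phi_+(2t\xi,\xi)=-\int_0^tV(2s\xi)\,ds.
\end{equation}
By stationary phase, the two wave operators therefore differ by the factor $e^{i\vartheta(D)}$. This factor is irrelevant when $\psi$ has compact support.

\subsection{Outgoing and incoming parametrices}
In the rest of this section we assume $\mu_*\ge1$. Let $S^{m,k}$ be the class of symbols satisfying
\[
|\pa_x^\alpha\pa_\xi^\beta a|\le C_{\alpha\beta\e}\jap{x}^{m+\e-|\alpha|}\jap{\xi}^{k-|\beta|}\qquad\text{for every }\e>0.
\]
The usual scattering calculus applies, and each term of its expansions gains one order in both $m$ and $k$. Put
\[
c(x,\xi)=x\cdot\hat\xi/\jap{x},\qquad\Gamma_\pm(\sigma,\lambda)=\{\pm c>-\sigma,\ |\xi|>\lambda\}\qquad(0<\sigma<1,\ \lambda>0).
\]
An operator is \emph{microsupported} in a set if its symbol is rapidly decreasing, with all derivatives, outside that set. It is \emph{outgoing} if it is microsupported in some $\Gamma_+$, and \emph{incoming} if it is microsupported in some $\Gamma_-$.

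\begin{lemma}\label{param}
Given $\sigma$ and $\lambda$, there are $J_\pm=j_\pm(x,D)$ with $j_\pm\in S^{0,0}$ and the following properties on $\Gamma_\pm(\sigma,\lambda)$. The difference $j_\pm-e^{i\Phi_\pm}$ is of class $S^{-1,-1}$, and the symbol of $T_\pm=i(PJ_\pm-J_\pm P_0)$ is rapidly decreasing.
\end{lemma}

\begin{proof}
Every $\Gamma_+$ is invariant under the forward free flow, and on it $\jap{x+2t\xi}\sim\jap{x}+t|\xi|$ for $t\ge0$. Thus $Ia=\int_0^\infty a(x+2t\xi,\xi)dt$ maps $S^{m,k}$ to $S^{m+1,k-1}$ there if $m<-1$. Since $\nabla_x\Phi_+=I\nabla V$ and $\Phi_+(0,\xi)=0$, we have $\Phi_+\in S^{0,-1}$ on $\Gamma_+$. Next,
\[
(P-|\xi|^2)(e^{ix\cdot\xi+i\Phi_+}v)=e^{ix\cdot\xi+i\Phi_+}(-2i\xi\cdot\nabla_xv+\mathcal Lv),\qquad
\mathcal L=-e^{-i\Phi_+}\Delta e^{i\Phi_+},
\]
and $\mathcal L$ maps $S^{m,k}$ to $S^{m-2,k}$. Set $v_0=1$ and $v_{k+1}=iI\mathcal Lv_k$, so that $v_k\in S^{-k,-k}$. Let $v\sim\sum v_k$. We obtain $j_+$ by cutting off $e^{i\Phi_+}v$ outside a slightly larger $\Gamma_+$. The lower sign is symmetric.
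\end{proof}

\begin{lemma}\label{prop}
Let $\psi\in\Cc$ and $-1<\sigma_1<\sigma_2<1$. Suppose that $A\psi(P_0)$ is microsupported in $\{c\le\sigma_1\}$ and $B$ in $\{c\ge\sigma_2\}$. Then the kernel of $Ae^{-itP_0}\psi(P_0)B$ is $O(\jap{t}^{-\infty})$ in $\Sch(\R^{2d})$ for $t\ge0$.
\end{lemma}

\begin{proof}
With the left symbol $a$ of $A$ and the right symbol $a'$ of $B$, the kernel is
\[
(2\pi)^{-d}\int e^{i(x-y)\cdot\xi-it|\xi|^2}a(x,\xi)\,\psi\,a'(y,\xi)\,d\xi.
\]
Note that $c(x,\xi)$ is the cosine of the angle between $(1,x)$ and $(0,\xi)$ in $\R^{1+d}$, and that $c(y+2t\xi,\xi)\ge c(y,\xi)$. So, on slight enlargements of the microsupports,
\[
|x-y-2t\xi|\gtrsim\jap{x}+\jap{y}+t|\xi|.
\]
Each integration by parts in $\xi$ gains the reciprocal of this quantity.

For the Schwartz part of $a$, the same argument works where $\jap{x}\ll\jap{y}+t|\xi|$, and the decay of $a$ suffices elsewhere. The Schwartz part of $a'$ is treated in the same way, and the term with both Schwartz parts is elementary.
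\end{proof}

We use one spectral result \cite{JMP,Is}. For $E_0>0$ and $s>k+\frac12$, the operators $\jap{x}^{-s}(P-E\mp i0)^{-1}\jap{x}^{-s}$ are $C^k$ in $E\ge E_0$, with bounded derivatives. Since $P$ preserves $\Sch$, Stone's formula gives
\begin{equation}\label{LD}
|\jap{e^{-itP}\psi(P)f,g}|\le\jap{t}^{-N}\|f\|_{(N)}\|g\|_{(N)}\qquad(\psi\in\Cc)
\end{equation}
with suitable Schwartz seminorms $\|\cdot\|_{(N)}$. We also use the standard facts that $e^{itP}$ acts on $\Sch$ with polynomial growth in $t$, and that $\psi(P)$ belongs to the scattering calculus. Part $(i)$ below is essentially due to Isozaki \cite{Is}.

\begin{proposition}\label{micro}
Let $\psi\in\Cc$.

\noindent$(i)$ The operators $W_\pm\psi(P_0)$ and their adjoints are continuous on $\Sch$.

\noindent$(ii)$ Let $A=a(x,D)$ with $a\in S^{m,k}$ be outgoing for the upper sign and incoming for the lower sign. Then $W_\pm\psi(P_0)A$ and $AW_\pm\psi(P_0)$ are pseudodifferential operators, microsupported where $A$ is. Their symbols equal $a\psi e^{i\Phi_\pm}$ modulo $S^{m-1,k-1}$.
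\end{proposition}

\begin{proof}
We always take $\Gamma_\pm$ in Lemma \ref{param} large enough for the operators at hand. We let $\tilde\psi\in\Cc$ equal $1$ at all the energies involved. By \eqref{onray} and stationary phase, $e^{itP}J_+e^{-itP_0}\psi(P_0)f\to W_+\psi(P_0)f$ when $\mathcal Ff\in C_c^\infty$. Therefore
\begin{equation}\label{Duh}
W_+\psi(P_0)=J_+\psi(P_0)+\int_0^\infty e^{itP}T_+e^{-itP_0}\psi(P_0)\,dt.
\end{equation}
By Lemma \ref{prop}, this operator is continuous on $\Sch$, and $W_+\psi(P_0)A\equiv J_+\psi(P_0)A$ for outgoing $A$.

The symbol of $J_\pm J_\pm^*$ is $1$ modulo $S^{-1,-1}$ on $\Gamma_\pm$. An asymptotic Neumann series therefore writes every outgoing, respectively incoming, operator as $J_\pm\tilde\psi(P_0)B$ modulo $\equiv$, where $B$ has the same microsupport. In particular, $T_+\psi(P_0)\equiv J_-\tilde\psi(P_0)B$ with $B$ incoming. For $t\ge0$,
\[
e^{itP}J_-\tilde\psi(P_0)B=J_-e^{itP_0}\tilde\psi(P_0)B+\int_0^te^{i(t-s)P}T_-e^{isP_0}\tilde\psi(P_0)B\,ds.
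\]
Take adjoints and apply them to $\tilde\psi(P)f$ with $f\in\Sch$. Lemma \ref{prop}, its time reversal and \eqref{LD} give
\[
\psi(P_0)T_+^*e^{-itP}\tilde\psi(P)f=O(\jap{t}^{-\infty})\quad\text{in }\Sch.
\]
Since $\psi(P_0)W_+^*=\psi(P_0)W_+^*\tilde\psi(P)$, the adjoint of \eqref{Duh} now proves $(i)$.

Finally, for outgoing $A$ write $A^*\equiv J_+\tilde\psi(P_0)B\equiv W_+\tilde\psi(P_0)B$, where $B$ has principal symbol $\bar ae^{-i\Phi_+}$. By $(i)$ and $W_+^*W_+=1$, we get $\psi(P_0)W_+^*A^*\equiv\psi(P_0)B$. Taking adjoints completes the proof of $(ii)$.
\end{proof}

\subsection{The scattering operator}
Let $S=W_+^*W_-$, and let $b(x,\xi)=x-(x\cdot\hat\xi)\hat\xi$ be the impact parameter. Denote by $I^s$ the class of symbols
\[
m(x,\xi)=g(b(x,\xi),\xi),\qquad g\in S^{s,-1},\quad g=0\text{ for small }|\xi|.
\]
Since $c(b,\xi)=0$, a function belongs to $I^s$ if it is constant along the free flow, vanishes for small $|\xi|$, and is of class $S^{s,-1}$ on $\{|c|<1/2\}$.

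\begin{proposition}\label{scat}
Let $\theta(\xi)$ be a symbol of order zero that vanishes near $0$. Then $\theta(e^{i\Phi}-1)\in I^0$, and
\[
\theta(D)(S^*-1)=\big(\theta(e^{i\Phi}-1)\big)^w+m^w+R,
\]
where $m\in I^{-1}$ and $R$ is bounded on $L^p$ for all $p\in[1,\infty]$.
\end{proposition}

\begin{proof}
The first assertion holds because $\Phi\in S^{0,-1}$ on $\Gamma_+\cap\Gamma_-$.

Let $\tilde\psi\in\Cc$ equal $1$ on $\supp\theta$. Let $\chi_1$ be smooth, with $\chi_1=0$ on $(-\infty,-\frac12]$ and $\chi_1=1$ on $[\frac12,\infty)$. Put $q=2\xi\cdot\nabla_x(\chi_1(c)\tilde\psi)\in S^{-1,1}$ and $Q=q^w$. Egorov's theorem is exact for $P_0$, so
\[
\mathcal A(a^w):=\int_\R e^{itP_0}a^we^{-itP_0}dt=\Big(\int_\R a(x+2t\xi,\xi)\,dt\Big)^w.
\]
These integrals are understood weakly, on functions with Fourier transform in $C_c^\infty(\R^d\setminus0)$. In particular $\mathcal A(Q)=\tilde\psi(P_0)$. As $S$ commutes with $P_0$,
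\[
\theta(D)(S^*-1)=\mathcal A\big(\theta(D)(S^*-1)Q\big).
\]
Now $\theta(D)S^*Q=\theta(D)(W_-\tilde\psi(P_0))^*W_+\tilde\psi(P_0)Q$, and $Q$ is both outgoing and incoming. Two applications of Proposition \ref{micro} give
\[
\theta(D)(S^*-1)Q=\big(\theta(e^{i\Phi}-1)q\big)^w+q_1^w+K.
\]
Here $K\equiv0$, and $q_1\in S^{-2,0}$ is supported in $\{|c|\le3/4\}$ and away from $\xi=0$.

Since $\Phi$ is constant along the flow, $\mathcal A$ sends the first term to $(\theta(e^{i\Phi}-1))^w$. For $|c|<1/2$, the flow integral of $q_1$ extends only over $|t||\xi|\lesssim\jap{x}$, where $\jap{x+2t\xi}\sim\jap{x}$. Hence it belongs to $I^{-1}$.

Let $\tilde K(\xi,\xi')$ be the kernel of $\mathcal FK\mathcal F^{-1}$. It is a Schwartz function. It vanishes near $(0,0)$, because the kernels of the other three terms do. The corresponding kernel of $R=\mathcal A(K)$ is $2\pi\delta(|\xi|^2-|\xi'|^2)\tilde K$. Thus
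\[
\mathcal FRf(\xi)=c_d\int_{O(d)}|\xi|^{d-2}\tilde K(\xi,U\xi)\,\mathcal Ff(U\xi)\,dU.
\]
This is an average of rotations composed with uniformly Schwartz multipliers, so it is bounded on every $L^p$.
\end{proof}

\section{The $L^p$-boundedness of the model operators}

We shall repeatedly use the following localization argument. Suppose that sets $Q$ tile the space and that their triples $3Q$ have bounded overlap. If $T-\sum_Q1_QT_Q1_{3Q}$ has Schur norm $O(1)$, then $\|T\|\lesssim1+\sup_Q\|T_Q\|$ on $L^p$.

There is a converse when $Q$ is a box and $T_Q$ is a convolution operator. Suppose that the kernel of $T_Q$ has mass $O(1)$ outside the centred translate of $Q$, and that $1_Q(T-T_Q)1_{3Q}$ has Schur norm $O(1)$. Then $\|T_Q\|\lesssim1+\|T\|$. To see this, apply the first statement to $T_Q$ and the translates of $Q$.

\subsection{Symbols in the scattering calculus}

\begin{lemma}\label{easy}
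Let $a\in S^{0,-1}$ and $p\in[1,\infty]$. Then $a(x,D)$ is bounded on $L^p$ if and only if $\sup_x\|a(x,\cdot)\|_{\Mp}<\infty$. This always holds if $a\in S^{-1,-1}$.
\end{lemma}

\begin{proof}
The kernel is $k(x,x-x')$, with $|\pa_x^\alpha k(x,w)|\lesssim\jap{x}^{\e-|\alpha|}|w|^{1-d}\jap{w}^{-N}$. Let $Q$ be a cube with centre $x_Q$ and side $\sim\jap{x_Q}^{1/2}$. For $x\in Q$,
\[
|k(x,w)-k(x_Q,w)1_{3Q}(x-w)|\lesssim\jap{x}^{\e-1/2}|w|^{1-d}\jap{w}^{1-N}.
\]
Both implications follow by localization. For $a\in S^{-1,-1}$, the functions $k(x,\cdot)$ are bounded in $L^1$.
\end{proof}

\subsection{Symbols invariant under the free flow}

\begin{proposition}\label{freeze}
Let $m\in I^s$ and $p\in[1,\infty]\setminus\{2\}$, and let $\chi(x)$ be a symbol of order zero.

\noindent$(i)$ If $s<0$, then $m^w$ is bounded on $L^p$ and $\sup_x\|m(x,\cdot)\|_{\mathcal M_1}<\infty$.

\noindent$(ii)$ If $s=0$ and $\sup_x\|\chi(x)m(x,\cdot)\|_{\Mp}<\infty$, then $\chi m^w$ is bounded on $L^p$.

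\noindent$(iii)$ If $s=0$ and $\chi m^w$ is bounded on $L^p$, then $\|\chi(x)m(x,\cdot)\|_{\Mp}\lesssim\log\log(|x|+10)$. For $p\in\{1,\infty\}$ the bound is $O(1)$.
\end{proposition}

The proof occupies the rest of this section. For quantities indexed by $j$, we write $A\lessapprox B$ if $A\le C_\e2^{\e j}B$ for every $\e>0$.

\medskip\noindent\head{Step 1. Dyadic pieces}
Decompose $m=\sum m_{j,\Lambda}$ smoothly, with $\jap{b}\sim2^j$ and $|\xi|\sim\Lambda$, where $\Lambda\gtrsim1$ is dyadic. The scaling $(x,\xi)\mapsto(\Lambda x,\xi/\Lambda)$ preserves all the norms in question. It turns $m_{j,\Lambda}$ into $C_j\Lambda^{-1}g(b,\xi)$ with $C_j\lessapprox2^{sj}$. Here $g$ is supported in $|b|\lesssim\ell:=2^j\Lambda$, $|\xi|\sim1$, and $|\pa_b^\alpha\pa_\xi^\beta g|\le\ell^{-|\alpha|}$ up to any prescribed order.

Use $\parallel$ and $\perp$ for components relative to $x$. The vector $b$ is linear in $x\wedge\xi$, with coefficients smooth in $\xi$, and $x\wedge\xi$ does not depend on $\xi_\parallel$. Put $h=\ell/(\ell+|x|)$. Then $\xi\mapsto g(b(x,\xi),\xi)$ is a bump function adapted to $|\xi_\parallel|\lesssim1$, $|\xi_\perp|\lesssim h$. Its inverse Fourier transform satisfies
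\begin{equation}\label{ker}
|k(x,w)|\lesssim h^n(1+|w_\parallel|+h|w_\perp|)^{-N}.
\end{equation}
In particular $\|k(x,\cdot)\|_1\lesssim1$.

The Weyl kernel is $k(\bar x,w)$ with $\bar x=(x+x')/2$ and $w=x-x'$. Fix $x$ and integrate over $\bar x=\bar r\omega$. On $\bar r\le\ell$ we have $h\sim1$, and the integral is $O(1)$. On $\bar r\ge\ell$, let $\gamma$ be the angle between $x$ and $\omega$, and let $t=|x\cdot\omega-\bar r|$. Then $|w_\parallel|=2t$ and $|w_\perp|=2|x|\sin\gamma$. If $|x|\ge\bar r/2$, then $h|w_\perp|\gtrsim\ell\sin\gamma$. If $|x|<\bar r/2$, then $t\ge\ell/2$. So the integral over $\bar r\ge\ell$ is at most
\[
C\ell^n\int_{\Sph}\int_0^\infty(1+t+\ell\sin\gamma)^{-N}d\bar r\,d\omega\lesssim1.
\]
The roles of $x$ and $x'$ are symmetric. Hence the Schur norm of $m_{j,\Lambda}^w$ and the $\mathcal M_1$ norms of $m_{j,\Lambda}(x,\cdot)$ are $O(C_j/\Lambda)$. This proves $(i)$.

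Now let $s=0$. The pieces with $\Lambda>\jap{j}^2(1+C_j)$ have summable norms, and so do those with $j$ below any fixed bound. We discard them. What remains is $\sum_jm_j$, where $|b|\sim2^j$ and $1\lesssim|\xi|\lessapprox1$ on $\supp m_j$.

\medskip\noindent\head{Step 2. Polar coordinates}
By a partition of unity we may assume that, outside a compact set, $\chi$ is supported in a cone over a compact part of a coordinate patch. Write $x=\kappa(y)=r\omega(z)$ with $y=(r,z)\in\R^{1+n}$, and let $(\tau,\eta)$ be the dual variables. Then $\xi=\tau\omega+\eta^\sharp/r$, where $\eta^\sharp\perp\omega$ is linear in $\eta$ and $|\eta^\sharp|\sim|\eta|$. Moreover,
\[
b=|\xi|^{-2}\big(r^{-1}|\eta^\sharp|^2\omega-\tau\eta^\sharp\big),\qquad|b|=|\eta^\sharp|/|\xi|.
\]
Let $a_j(y,\tau,\eta)$ be $\chi m_j$ in these variables. By these formulas,
\begin{equation}\label{aj}
\begin{gathered}
r\gtrsim2^j,\quad|\tau|\lessapprox1,\quad2^j\lesssim|\eta|\lessapprox2^j\quad\text{on }\supp a_j,\\
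|(r\pa_r)^k\pa_z^\alpha\pa_\tau^l(2^j\pa_\eta)^\beta a_j|\lessapprox1.
\end{gathered}
\end{equation}
So the inverse Fourier transform $k_j(y,v)$, with $v=(s,u)\in\R^{1+n}$, satisfies
\begin{equation}\label{kj}
|(r\pa_r)^k\pa_z^\alpha\pa_s^l(2^{-j}\pa_u)^\beta k_j|\lessapprox2^{jn}(1+|s|+2^j|u|)^{-N}.
\end{equation}
The same bounds hold for the kernel $k_j^0$ obtained by omitting $\chi$.

Let $\mathcal J=|\det d\kappa|$. Under the $L^p$-isometry $f\mapsto\mathcal J^{1/p}f\circ\kappa$, the kernel of $\chi m_j^w$ becomes
\begin{equation}\label{polar}
\chi(x)\frac{\mathcal J(y)^{1/p}\mathcal J(y')^{1/p'}}{\mathcal J(\bar y)}\,k_j^0(\bar y,\bar v),\qquad
\bar x=\kappa(\bar y),\quad\bar v=(\bar s,\bar u)=d\kappa(\bar y)^{-1}w.
\end{equation}
We compare this with $k_j(y,v)$, where $v=(s,u)=y-y'$.

Fix $0<\delta<1/(d+2)$ and put $\vartheta=2^{-(1-\delta)j}$. Let $\Omega_j$ be the set where $|w_\parallel|\le2^{\delta j}$ and $|w_\perp|\le\vartheta\bar r$, with components taken relative to $\bar x$. Off $\Omega_j$, the Weyl kernel has Schur norm $O(2^{-j})$ by \eqref{ker} with $N$ large. The same holds for $k_j(y,v)$ by \eqref{kj}.

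On $\Omega_j$ we may assume $\bar r\gtrsim2^j$, so that $|w|\lesssim\vartheta\bar r$. Taylor's formula and the identity $|x|^2-|x'|^2=2\bar r\bar s$ give
\[
|r/\bar r-1|+|z-\bar z|\lesssim\vartheta,\qquad|u-\bar u|\lesssim\vartheta^2,\qquad|s-\bar s|\lesssim2^{\delta j}\vartheta^2.
\]
The quotient of Jacobians in \eqref{polar} is $1+O(\vartheta)$. By \eqref{kj}, the two kernels differ by $\lessapprox2^{jn}2^j\vartheta^2$. The sections of $\Omega_j$ have measure $\lesssim2^{\delta j}\vartheta^n$ in the $y$ variables. So the difference has Schur norm $\lessapprox2^{-(1-(d+2)\delta)j}$, which is summable.

For fixed $x$ the map $\xi\mapsto(\tau,\eta)$ is linear, so it preserves $\Mp$ norms. It therefore suffices to prove $(ii)$ and $(iii)$ for
\[
T=a(y,D)\quad\text{on }L^p(\R^{1+n}),\qquad a=\sum\nolimits_ja_j.
\]

\medskip\noindent\head{Step 3. The cases $p=1,\infty$}
Put $k=\sum k_j$. By \eqref{kj}, and because $k_j$ vanishes unless $r\gtrsim2^j$, the kernel $k_j(y,y-y')-k_j(y',y-y')$ has Schur norm $\lessapprox2^{-j}$. The $L^\infty$ operator norm of $k(y,y-y')$ and the $L^1$ operator norm of $k(y',y-y')$ both equal $\sup_y\|k(y,\cdot)\|_1$. This settles $p=1,\infty$.

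The same comparison shows that $T^*-\bar a(y,D)$ has finite Schur norm. From now on we may therefore assume $2<p<\infty$.

\medskip\noindent\head{Step 4. Blocks}
Let $L_\nu=2^{2^\nu}$ and $\delta_\nu=L_\nu^{-1/4}$. Take $\chi_0\in C_c^\infty(\{|\eta|<2\})$ equal to $1$ for $|\eta|\le1$, and put
\[
\Pi_\nu=\chi_0(\eta/L_{\nu+1})-\chi_0(\eta/L_\nu),\qquad
\tilde\Pi_\nu=\chi_0(\eta/L_{\nu+2})-\chi_0(\eta/L_{\nu-1}).
\]
We use the same letters for the corresponding multipliers in $z$. Only large $\nu$ occur, and $\tilde\Pi_\nu\Pi_\nu=\Pi_\nu$.

Let $T_\nu=T\Pi_\nu$. Its symbol is $\sum_ja_j\Pi_\nu$, where $L_\nu^{1/2}\le2^j\le L_\nu^3$, and each term satisfies \eqref{aj}. Its kernel $K_\nu(y,y-y')$ therefore obeys
\begin{equation}\label{env}
|K_\nu|+|\nabla_zK_\nu|\le E_\nu(s,u),\qquad\int E_\nu\jap{L_\nu^{1/2}u}^{n+2}ds\,du\lesssim_\e L_\nu^\e.
\end{equation}
Two freezing operations are available.
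\begin{itemize}
\item Freezing $r$ on intervals of length $\sim r^{1/2}$, and truncating the kernel at that distance, changes the $j$-th term by $\lessapprox2^{-j/2}$ in Schur norm. This follows from \eqref{kj}.
\item Doing the same for $z$ on cubes of side $\delta_\nu$ changes $T_\nu$ by $O(L_\nu^{-1/8})$. This follows from \eqref{env}.
\end{itemize}
By localization,
\begin{equation}\label{block}
1+\|T_\nu\|_{L^p\to L^p}\sim1+\sup_y\|a(y,\cdot)\Pi_\nu\|_{\Mp}\qquad\text{uniformly in }\nu.
\end{equation}
Also $a(y,\cdot)\Pi_\nu=0$ unless $L_\nu\lesssim r^2$, which leaves $O(\log\log r)$ values of $\nu$. This proves $(iii)$.

\subsection{Summation of the blocks}
Fix a real $\phi\in C_c^\infty(\R^n)$ with $\|\phi\|_2=1$, and let $\rho_\nu=\delta_\nu^{-n}\phi(\cdot/\delta_\nu)^2$. For finite sequences of functions on $\R^{1+n}$ define
\[
\tn{(g_\nu)}=\Big(\sum\|g_\nu\|_p^p\Big)^{1/p}+\Big\|\Big(\sum\rho_\nu*|g_\nu|^2\Big)^{1/2}\Big\|_p,
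\]
where the convolution is in $z$. The next lemma is modelled on the Burkholder--Rosenthal inequality \cite{Bu}.

\begin{lemma}\label{Ros}
For $2<p<\infty$, we have $\tn{(\tilde\Pi_\nu f)}\lesssim\|f\|_p$ and $\|\sum\tilde\Pi_\nu g_\nu\|_p\lesssim\tn{(g_\nu)}$.
\end{lemma}

\begin{proof}
The variable $r$ is only a parameter. Let $q=p/2$. Suppose that the convolutions with $|\kappa_\nu|$ are uniformly dominated by the Hardy--Littlewood maximal function. Then duality gives
\begin{equation}\label{dual}
\Big\|\sum|\kappa_\nu|*F_\nu\Big\|_q\lesssim\Big\|\sum F_\nu\Big\|_q\qquad(F_\nu\ge0).
\end{equation}
The sums $\sum\pm\tilde\Pi_\nu$ are uniformly Mikhlin multipliers. So the Littlewood--Paley inequalities hold for these blocks, and also for blocks enlarged by a fixed number of steps. The first estimate now follows from $\ell^2\subset\ell^p$ and \eqref{dual}.

For the second, let $F_\nu=|\tilde\Pi_\nu g_\nu|^2$. It suffices to bound $\|\sum F_\nu\|_q$ by $\tn{(g_\nu)}^2$. Write
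\[
F_\nu=\chi_0(C\delta_\nu D_z)F_\nu+F_\nu',
\]
with $C$ so large that $\mathcal F(\phi^2)\neq0$ on $\supp\chi_0(C\,\cdot)$. Then $\chi_0(C\delta_\nu D_z)$ is convolution with $\rho_\nu$ followed by convolution with a dilate of a fixed Schwartz function. By Cauchy--Schwarz, $F_\nu\lesssim|\mathcal F^{-1}\tilde\Pi_\nu|*|g_\nu|^2$. Hence \eqref{dual} bounds the sum of the first terms by $\|\sum\rho_\nu*|g_\nu|^2\|_q$.

The spectrum of $F_\nu'$ lies in $L_{\nu-3}\le|\eta|\le L_{\nu+3}$. The Littlewood--Paley and Fefferman--Stein inequalities give
\[
\Big\|\sum F_\nu'\Big\|_q\lesssim\Big\|\Big(\sum F_\nu^2\Big)^{1/2}\Big\|_q\le\Big\|\sum F_\nu\Big\|_q^{1-t}\Big(\sum\|F_\nu\|_q^q\Big)^{t/q}.
\]
Here $t=1$ if $q\le2$. If $q>2$, then $t\in(0,1)$ is defined by $\frac12=1-t+\frac tq$, and we used H\"older's inequality. Absorbing the first factor finishes the proof.
\end{proof}

The following fact is due to Herz and Rivi\`ere \cite{HR}. We include the short proof.

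\begin{lemma}\label{HR}
If $m\in C_c^\infty(\R^{1+n})$, then $m(D)$ has norm at most $\|m\|_{\Mp}$ on $L^p(\R_r;\mathcal H)$, where $\mathcal H=L^2(\R_z^n;\ell^2)$.
\end{lemma}

\begin{proof}
By the Marcinkiewicz--Zygmund theorem, $m(D)$ has norm $\|m\|_{\Mp}$ on $L^p(\R^{1+n};\mathcal H)$. Apply this to $G(r,z)=1_{|z|\le L}F(r,z+\cdot)$, where $F$ is a test function. Divide by $L^{n/p}$ and let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{freeze} $(ii)$]
By Step 4 we may freeze $r$. So $a=a(z,\tau,\eta)$ is a finite sum, and we need a bound that does not depend on the number of terms.

The kernel of $\tilde\Pi_\nu$ has first absolute moment $O(L_\nu^{-1/2})$. By \eqref{env} and $\tilde\Pi_\nu\Pi_\nu=\Pi_\nu$, the operator $T_\nu-\tilde\Pi_\nu T_\nu$ has Schur norm $O(L_\nu^{-1/4})$. Up to a bounded operator, therefore,
\[
Tf=\sum\tilde\Pi_\nu T_\nu f_\nu,\qquad f_\nu=\tilde\Pi_\nu f.
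\]
By Lemma \ref{Ros}, it is enough to show $\tn{(T_\nu f_\nu)}\lesssim\tn{(f_\nu)}$. The first part of this norm is controlled by \eqref{block}.

For the second part, fix $z_0$ and put $\phi_\nu(z)=\delta_\nu^{-n/2}\phi((z_0-z)/\delta_\nu)$. Then $\rho_\nu*|g|^2(r,z_0)=\|\phi_\nu g(r,\cdot)\|_2^2$. Write
\[
\phi_\nu T_\nu f_\nu=a(z_0,D)\Pi_\nu(\phi_\nu f_\nu)+e_\nu.
\]
By Lemma \ref{HR} and the hypothesis, the $L^p(\R_r;\mathcal H)$ norm of the sequence of main terms is at most
\[
C\Big\|\Big(\sum\rho_\nu*|f_\nu|^2(\cdot,z_0)\Big)^{1/2}\Big\|_{L^p(\R_r)}.
\]
Taking the $L^p$ norm in $z_0$ gives the required bound for these terms.

The kernel that produces $e_\nu$ is
\[
\phi_\nu(z)\big[K_\nu(z,v)-K_\nu(z_0,v)\big]+\big[\phi_\nu(z)-\phi_\nu(z-u)\big]K_\nu(z_0,v).
\]
By \eqref{env}, it is bounded by $L_\nu^{-1/8}\delta_\nu^{-n/2}\jap{(z-z_0)/\delta_\nu}^{-n-1}E_\nu'(v)$ with $\|E_\nu'\|_1\lesssim1$. Young's inequality in $L^{p/2}$ and in $L^p$ then gives
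\[
\big\|\,\|e_\nu(r,\cdot)\|_2\big\|_{L^p(dr\,dz_0)}\lesssim L_\nu^{-1/8}\|f_\nu\|_p.
\]
This is summable in $\nu$, and the proof is complete.
\end{proof}

\section{The modified wave operators in the middle and high energy regimes}

Fix $\psi\in\Cc$ and $p\ne2$. Below, $\tilde\psi$ denotes an element of $\Cc$ that has compact support whenever $\psi$ does. A \emph{cutoff} is a symbol
\[
\alpha=\chi(x)\theta(\xi),\qquad\theta=\zeta(\hat\xi)\tilde\psi,
\]
where $\zeta\in C^\infty(\Sph)$ and $\chi$ is smooth and homogeneous of degree zero for large $|x|$. Under the assumptions of Theorem \ref{main}, $\theta\in\Mp$.

Every outgoing cutoff $\alpha$ satisfies $\alpha=\alpha\alpha'$ for a slightly larger outgoing cutoff $\alpha'$, and likewise for incoming ones. Using narrow cones in $x$, we can write $\tilde\psi$ as a finite sum of outgoing and incoming cutoffs, where the outgoing ones sum to $\tilde\psi$ on $\{c\ge0\}$.

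Suppose that $\psi_1\in\Cc$ equals $1$ on $\supp\psi$ and that $\tilde\psi=1$ near $\supp\psi_1$. The functional calculus gives $(1-\tilde\psi(P_0))\psi_1(P)\equiv0$. By intertwining and Proposition \ref{micro} $(i)$,
\begin{equation}\label{rest}
(1-\tilde\psi(P_0))W_+\psi(P_0)\equiv0.
\end{equation}

We also need a lower bound for multiplier norms. If $m$ is supported in a fixed compact set and $\|m\|_2\sim1$, then
\begin{equation}\label{low}
\|m\|_{\Mp}\gtrsim\|\mathcal F^{-1}m\|_\infty^{-|1-2/p|}.
\end{equation}
Indeed, for $p<2$ and $K=\mathcal F^{-1}m$ we have $\|K\|_p\lesssim\|m\|_{\Mp}$ and $\|K\|_2^2\le\|K\|_p^p\|K\|_\infty^{2-p}$. The case $p>2$ follows by duality.

\begin{lemma}\label{scale}
Let $\{F\}$ be a family of real smooth functions on $\Sph$ such that $\psi e^{iF(\hat\xi)/|\xi|}$ is bounded in $\Mp$. Then the family is uniformly bounded, and $\tilde\psi e^{iF(\hat\xi)/|\xi|}$ is bounded in $\Mp$ for each $\tilde\psi$.
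\end{lemma}

\begin{proof}
By de Leeuw's theorem \cite{dL}, restricting a continuous multiplier to a line does not increase its norm. On the line $\R\omega$, van der Corput's lemma and \eqref{low} bound the norm from below by a multiple of $|F(\omega)|^{|1/2-1/p|}$. This proves the first claim.

For the second, consider the pairs $(s,\lambda)$ for which the multipliers $e^{isF/|\xi|}$, localized near $|\xi|=\lambda$, are bounded in $\Mp$. For fixed $\lambda$ these $s$ form an additive group. By dilation, the set of pairs is invariant under $(s,\lambda)\mapsto(ts,t\lambda)$ for $t>0$. It contains $(1,\lambda)$ for $\lambda$ in an interval. So for some $\lambda$ the group contains an interval and equals $\R$. Hence all pairs occur. A partition of unity handles compactly supported $\tilde\psi$. Any other $\tilde\psi$ differs from a multiple of $\psi$ by a compactly supported function.
\end{proof}

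\subsection{Boundedness}

\begin{proof}[Proof of Theorem \ref{main} $(i)$ and Theorem \ref{lin}]
Under either hypothesis $\Theta$ is bounded, so $\mu_*\ge1$ by \eqref{interp}. We claim that for every $\theta=\zeta\tilde\psi$,
\begin{equation}\label{H}
\sup_x\|\theta(e^{i\Phi_+(x,\cdot)}-1)\|_{\Mp}<\infty.
\end{equation}
If $N_p\in L^\infty$, this follows from Lemma \ref{scale}. If \eqref{L} holds, dilation shows that $\Phi_+$, localized to $|\xi|\sim\Lambda$, has $\Mp$ norm $O(\Lambda^{-1})$. Then \eqref{H} follows by expanding the exponential and summing over dyadic $\Lambda$. By reflection, conjugation and multiplication, \eqref{H} also holds for $\Phi_-$ and $\Phi$.

Let $A_+$ and $A_-$ be the left quantizations of an outgoing and an incoming cutoff. The operators $A_\pm(W_\pm-1)\tilde\psi(P_0)$ are bounded on $L^p$, by Proposition \ref{micro} and Lemma \ref{easy}. The operators $\theta(D)(S^*-1)$ are bounded by Propositions \ref{scat} and \ref{freeze}. Completeness gives $W_+=W_-S^*$. Hence, if $\tilde\psi=1$ on $\supp\psi$,
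\[
A_-(W_+-1)\psi(P_0)=A_-(W_--1)\tilde\psi(P_0)\,S^*\psi(P_0)+A_-(S^*-1)\psi(P_0),
\]
and this is bounded as well. Summing over the cutoffs and using \eqref{rest}, we conclude that $(W_+-1)\psi(P_0)$ is bounded.

It remains to verify \eqref{L} for $\mu>1$. On every $\Gamma_+$, the gradient $\nabla_x\Theta$ has order $-\mu<-1$. So all $\omega$-derivatives of $\Theta$ are bounded there, which handles outgoing cutoffs. For incoming cutoffs write
\[
\Theta(x,\omega)=-\Theta(x,-\omega)+X_0(x,\omega)-X_0(0,\omega),\qquad X_0(x,\omega)=\frac12\int_\R V(x+t\omega)\,dt.
\]
Since $\psi_0X_0(x,\hat\xi)\in I^{1-\mu}$, Proposition \ref{freeze} $(i)$ applies.
\end{proof}

\subsection{Unboundedness for the case $\mu_*<1$}

\begin{proposition}\label{slow}
If $\mu_*<1$, then $W_+\psi(P_0)$ is unbounded on $L^p$ for every $p\ne2$.
\end{proposition}

\begin{proof}
After multiplying by a smooth multiplier, we may assume that $\psi$ has compact support and equals $1$ near some $\lambda_1^2$. By Subsection \ref{ss:def}, we may take $W_+$ to be the Isozaki--Kitada operator with modifier $J$ and phase $\varphi$.

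Let $\e>0$ be small and put $\kappa=1-\mu_*-\e$. By \eqref{interp}, there are points $y$ with $R=|y|\to\infty$ and $|\MD(y)|\ge R^\kappa$. Let $\xi_0=\lambda_1\hat y$. Near $(y,\xi_0)$, $\Theta$ is a symbol of order $1-\mu_*+\e$. Hence, for $|x-y|\le R^{1-3\e}$ and $|\lambda\omega-\xi_0|\le R^{-3\e}$,
\[
\Theta(x,\omega)=-\MD(y)+O(R^{\kappa-\e}).
\]
By \eqref{phase}, it follows that $|\pa_\lambda^2\varphi(x,\lambda\omega)|\gtrsim R^\kappa$ on this set.

Take $0\neq g\in C_c^\infty(\{|\xi|<1\})$ and define
\[
\mathcal Ff_0=e^{-iy\cdot\xi}g(R^{3\e}(\xi-\xi_0)),\qquad\mathcal Ff_1=e^{-i\varphi(y,\xi)}\mathcal Ff_0.
\]
All $L^q$ norms of $f_0$ lie between $R^{-C\e}$ and $C$. Van der Corput's lemma in $\lambda=|\xi|$ gives
\begin{equation}\label{disp}
\|Jf_0\|_\infty+\|f_1\|_\infty\lesssim R^{-\kappa/2}.
\end{equation}
For $Jf_0$ in the region $|x-y|\ge R^{1-3\e}$, we used non-stationary phase instead.

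Let $T=i(PJ-JP_0)$ and $t\ge0$. Outside the ball $|x-y-2t\xi_0|\le(R+2t\lambda_1)/10$, non-stationary phase gives $Te^{-itP_0}f_i=O((R+t+|x|)^{-\infty})$. On this ball, and for $\xi\in\supp\mathcal Ff_i$, the amplitude of $T$ is $\Delta_x\varphi$, which has order $-1-\mu$. Thus $\|Te^{-itP_0}f_i\|_2\lesssim(R+t)^{-1-\mu}\|f_0\|_2$. Integrating in $t$,
\begin{equation}\label{Cook}
\|(W_+-J)f_i\|_2=o(\|f_0\|_2)\qquad(i=0,1).
\end{equation}

Suppose that $W_+\psi(P_0)$ is bounded on $L^p$. If $p<2$, then \eqref{Cook} and the isometry of $W_+$ give
\[
\|f_0\|_2^2\lesssim|\jap{W_+f_0,Jf_0}|\lesssim\|f_0\|_p\|Jf_0\|_{p'}.
\]
If $p>2$, note that $f_0$ is negligible outside $|x-y|\le R^{4\e}$, and that $\varphi(x,\xi)-\varphi(y,\xi)=o(1)$ on this ball. So $\jap{Jf_1,f_0}=(1+o(1))\|f_0\|_2^2$, and \eqref{Cook} gives
\[
\|f_0\|_2^2\lesssim|\jap{W_+f_1,f_0}|\lesssim\|f_1\|_p\|f_0\|_{p'}.
\]
In both cases, interpolating \eqref{disp} with the $L^2$ bound yields $R^{-C\e}\lesssim R^{-\kappa|1/2-1/p|}$. This is false for small $\e$ and large $R$.
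\end{proof}

\subsection{Necessary conditions for the case $\mu_*\ge1$}

\begin{proposition}\label{exact}
Let $\mu_*\ge1$, and let $p$ and $\psi$ be as in Theorem \ref{main}. Then $W_+\psi(P_0)$ is bounded on $L^p$ if and only if both of the following hold.

\noindent$(O)$ For every outgoing cutoff $\alpha$, we have $\sup_x\|(\alpha e^{i\Phi_+})(x,\cdot)\|_{\Mp}<\infty$.

\noindent$(I)$ For every incoming cutoff $\chi\theta$, the operator $\chi\,(\theta\psi(e^{i\Phi}-1))^w$ is bounded on $L^p$.
\end{proposition}

\begin{proof}
Let $A_-=\chi(x)\theta(D)$ be an incoming cutoff. By Propositions \ref{scat} and \ref{freeze} $(i)$, condition $(I)$ says exactly that all the operators $A_-S^*\psi(P_0)$ are bounded. By reflection, $(O)$ implies its analogue for $\pm\Phi_-$ and incoming cutoffs. By Proposition \ref{micro} and Lemma \ref{easy}, $(O)$ therefore implies that
\begin{equation}\label{three}
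A_+W_+\tilde\psi(P_0),\qquad A_-W_-\tilde\psi(P_0),\qquad A_-(W_-\tilde\psi(P_0))^*
\end{equation}
are bounded on $L^p$, where $A_+$ is any outgoing cutoff.

Suppose that $W_+\psi(P_0)$ is bounded. Then so is $\alpha(x,D)W_+\psi(P_0)$. Proposition \ref{micro} and Lemma \ref{easy} give $(O)$ with $\alpha\psi$ in place of $\alpha$. The proof of Lemma \ref{scale} removes the factor $\psi$. Indeed, dilations leave $\chi(x)\zeta(\hat\xi)$ unchanged, and powers of this factor are harmless because cutoffs can be enlarged. Now $(I)$ follows from \eqref{three} and the identity
\[
A_-S^*\psi(P_0)=A_-(W_-\tilde\psi(P_0))^*\,W_+\psi(P_0).
\]

Conversely, assume $(O)$ and $(I)$. Let $A_-'$ be a slightly larger incoming cutoff. By Proposition \ref{micro},
\[
A_-W_+\psi(P_0)\equiv A_-W_-\tilde\psi(P_0)\,A_-'S^*\psi(P_0).
\]
This operator is bounded. Together with \eqref{three} and \eqref{rest}, it gives the boundedness of $W_+\psi(P_0)$.
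\end{proof}

\begin{proof}[Proof of Theorem \ref{main} $(iii)$, and of $(ii)$ for $p\in\{1,\infty\}$]
Let $W_+\psi(P_0)$ be bounded. Then $\mu_*\ge1$ by Proposition \ref{slow}, so $(O)$ and $(I)$ hold.

As in Lemma \ref{scale}, $(O)$ shows that $\Theta$ is bounded on $\{x\cdot\omega\ge0\}$. On this set,
\[
\frac12\int_0^sV(x+t\omega)\,dt=\Theta(x,\omega)-\Theta(x+s\omega,\omega)
\]
is therefore bounded for $s\ge0$. Any segment splits, at its point closest to the origin, into at most two segments of this kind.

Next, decompose $\tilde\psi=\sum\alpha_++\sum\alpha_-$ into outgoing and incoming cutoffs. Then
\begin{equation}\label{split}
\psi e^{i\Phi_+}=\sum\alpha_+\psi e^{i\Phi_+}+\sum(\alpha_-'e^{i\Phi_-})(\alpha_-\psi e^{i\Phi}).
\end{equation}
The bounds on $N_p$ now follow from $(O)$, $(I)$ and Proposition \ref{freeze} $(iii)$.
\end{proof}

\subsection{The case $\mu\ge1$}
Together with Proposition \ref{exact}, the next lemma completes the proof of Theorem \ref{main}.

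\begin{lemma}\label{one}
Let $\mu\ge1$, and let $p$ and $\psi$ be as in Theorem \ref{main}. Then $(O)$ is equivalent to \eqref{R}. If $1<p<\infty$, these conditions imply $N_p\in L^\infty$.
\end{lemma}

\begin{proof}
We claim that on every $\Gamma_+$,
\begin{equation}\label{rho}
\Theta(x,\omega)=-\MD(\jap{x}\omega)+\rho(x,\omega),\qquad|\pa_x^\alpha\pa_\omega^\beta\rho|\lesssim\jap{x}^{-|\alpha|}.
\end{equation}
For $\alpha\ne0$, both $\Theta$ and $\MD(\jap{x}\omega)$ satisfy this bound. For $\alpha=0$ it follows from
\[
2\rho=\int_0^{\jap{x}}V(x+t\omega)\,dt+\int_{\jap{x}}^\infty\big(V(x+t\omega)-V(t\omega)\big)dt.
\]
So the multipliers $e^{\pm i\rho/|\xi|}$, times an outgoing cutoff, are bounded in $\Mp$. With Lemma \ref{scale}, this shows that \eqref{R} implies $(O)$. For the converse, cover $\Sph$ by small caps, and for each cap take $x$ on its axis.

Now let $1<p<\infty$ and assume \eqref{R}. By \eqref{split}, we only have to bound $\psi e^{i\Phi}$ in $\Mp$. Put $\tilde M(y)=\MD(y)+\MD(-y)$, which is bounded by Lemma \ref{scale}. Fix $x$ and let $r=\jap{x}$, $\omega=\hat\xi$. By \eqref{rho},
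\[
|\xi|\Phi=\Theta(b,\omega)+\Theta(b,-\omega)=-\tilde M(r\omega)+Y(b,\omega),
\]
where
\[
Y=\tilde M(r\omega)-\tilde M(\jap{b}\omega)+\rho(b,\omega)+\rho(b,-\omega).
\]
The factor $e^{-i\tilde M(r\omega)/|\xi|}$ is controlled by \eqref{R}. The function $Y$ is bounded, and
\[
|\pa_b^\alpha\pa_\omega^\beta Y|\lesssim\jap{b}^{-|\alpha|}\quad(\alpha\ne0),\qquad|\pa_\omega^\beta Y|\lesssim1+\log(r/\jap{b}).
\]
Rotate so that $x=|x|e_1$, and write $\xi=(\xi_1,\xi')$. Then $b=|x|(|\omega'|^2,-\omega_1\omega')$ and $r/\jap{b}\le1/|\omega'|$. For $\mathcal D=|\xi|^k|\xi'|^{|\beta|}\pa_{\xi_1}^k\pa_{\xi'}^\beta$ with $k+|\beta|\ge1$, we have
\[
|\mathcal D\omega|\lesssim|\omega'|,\qquad|\mathcal Db|\lesssim|b|.
\]
Since $|\omega'|\log(1/|\omega'|)$ is bounded, the chain rule gives $|\mathcal D[Y(b,\omega)]|\lesssim1$, uniformly in $x$. By the Marcinkiewicz multiplier theorem, $\psi e^{iY/|\xi|}$ is bounded in $\Mp$.
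\end{proof}

\subsection{Proof of Theorem \ref{range}}
For $\mathcal I=[1,\infty]$ take $V=0$. For the other intervals, put $\gamma=|1-2/p|$ and
\[
h_k(\omega)=\zeta(\omega)\cos(k\omega_2/\omega_1),
\]
where $0\neq\zeta\in C^\infty(\Sph;\R)$ is supported in $\{\omega_1>1/2\}$.

The Hessian of $\xi_2/\xi_1$ in $(\xi_1,\xi_2)$ is nondegenerate. So for $g\in C_c^\infty(\{\xi_1>0\})$, stationary phase gives
\[
|\mathcal F^{-1}(ge^{\pm ik\xi_2/\xi_1})(x)|\lesssim k^{-1}\jap{(x_1/k,x_2/k,x_3,\dots,x_d)}^{-d-1}.
\]
The $\mathcal M_1$ norm of this multiplier is thus $O(k)$, and by interpolation its $\Mp$ norm is $O(k^\gamma)$. The constants involve only finitely many derivatives of $g$. Expanding powers of the cosine, and using \eqref{low} for the lower bound, we find for large $k$
\[
\|\psi(h_k/|\xi|)^l\|_{\Mp}\le C^lk^\gamma\quad(l\ge1),\qquad\|\psi h_k/|\xi|\|_{\Mp}\gtrsim k^\gamma.
\]
Consequently, for large $k$ and small $s\ge0$,
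\begin{equation}\label{hk}
\|\psi(e^{ish_k/|\xi|}-1)\|_{\Mp}\sim sk^\gamma.
\end{equation}

Let $\e_k\to0$ be positive numbers, and let $\phi\in C_c^\infty((1,2);[0,1])$ have maximum $1$. Define
\[
\MD(r\omega)=\sum_{k\ge2}\e_k\,\phi(4^{-k}\log r)\,h_k(\omega),\qquad V=2\pa_r\MD.
\]
The terms have disjoint supports. On the $k$-th support, $|(r\pa_r)^l\pa_\omega^\beta(rV)|\lesssim4^{-k}k^{|\beta|}$. So \eqref{V} holds with $\mu=1$, and $\MD\to0$ at infinity.

By \eqref{hk}, condition \eqref{R} holds if and only if $\sup_k\e_kk^\gamma<\infty$. There are two choices.
\begin{itemize}
\item If $\e_k=k^{-\gamma_0}/\log k$ with $0\le\gamma_0<1$, the condition is $\gamma\le\gamma_0$.
\item If $\e_k=k^{-\gamma_0}\log k$ with $0<\gamma_0\le1$, the condition is $\gamma<\gamma_0$.
\end{itemize}
These choices produce all the remaining intervals $\mathcal I$. For $1<p<\infty$ we conclude by Theorem \ref{main} $(ii)$. For $p\in\{1,\infty\}$, condition \eqref{R} fails in each case, so $W_\pm\psi(P_0)$ are unbounded by Proposition \ref{exact} and Lemma \ref{one}. \qed

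\end{document}
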